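\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Lb}{\boldsymbol{\Lambda}}
\newcommand{\Gb}{\boldsymbol{\Gamma}}
\newcommand{\Gbb}{\mathbf{G}}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\Xil}{\Xi_{\rm legal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\freq}{freq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
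\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for tilings without FLC]{Short proofs of the spectral theorems for substitution tilings without finite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the main results of Lee and Solomyak on tilings and Delone sets without finite local complexity. We first prove their criterion for unique ergodicity and their description of the eigenvalues. We then prove their theorem that, for rigid substitution tilings, relatively dense discrete spectrum, absence of weak mixing, the Pisot family condition and the Meyer property are equivalent. The argument uses neither patch frequencies nor the rigidity theorem for self-affine tilings, and it removes the recognizability assumption from this equivalence.
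\end{abstract}

\maketitle

\section{Introduction}

A tiling or a Delone set in $\R^d$ gives rise to a dynamical system, in which translations act on the closure of its orbit. The eigenvalues of this system account for the Bragg peaks in the diffraction picture, so one would like to read them off from the geometry. For primitive substitution tilings of finite local complexity (FLC) this was done in \cite{Sol97,Sol07,LS08,LS12}. However, a substitution with finitely many prototiles need not have FLC; see \cite{Kenyon,FR}.

Lee and Solomyak \cite{LS} extended the theory to this case. They gave a criterion for unique ergodicity, verified it for substitution tilings, and described the eigenvalues (Theorems 3.2, 4.14 and 5.3 there). Their work culminates in the following equivalence (Theorem 6.7 and Corollary 6.8 there). Suppose that the tiling is repetitive, that the substitution is recognizable modulo periods, and that the expansion map $Q$ is diagonalizable, with algebraically conjugate eigenvalues of equal multiplicity. Then the dynamical eigenvalues are relatively dense if and only if the tiling has the Meyer property, and if and only if the tiling is rigid and the eigenvalues of $Q$ form a Pisot family. For a rigid tiling, all this is equivalent to the absence of weak mixing. We reprove these results in Theorems \ref{th-crit}, \ref{th-ue}, \ref{th-eig} and \ref{th-main}, the last one without recognizability.

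The existing proof of the equivalence is spread over several papers. It uses patch frequencies and a formula for the measure of cylinder sets \cite{LS}, a Diophantine theorem of K\"ornyei and Mauduit together with a Garsia-type separation lemma \cite{LS08}, the construction of eigenfunctions from recognizability \cite{Sol07}, and the theorem that FLC implies rigidity, which is the key result of \cite{LS12}. Our proof uses none of these. It is organized around the group $\Ek$ of vectors $\alpha$ such that $\ip{Q^nz}{\alpha}\to0$ modulo $1$ for all legal return vectors $z$, and around the cycle
\[
\text{the eigenvalues span }\R^d\ \Longrightarrow\ \Ek\text{ spans }\R^d\ \Longrightarrow\ \text{Meyer}\ \Longrightarrow\ \text{the eigenvalues span }\R^d.
\]
The first implication holds because the substitution preserves the invariant measure and brings together tilings that share a tile at the origin. The second holds because a small non-zero vector, expanded repeatedly by $Q$, cannot jump over the gap between $0$ and the other integers. The third is an application of Wiener's lemma. Rigidity and the Pisot family condition are then read off from $\Ek$ by linear algebra over a number field. Beyond elementary measure theory and algebra, we need only the existence of invariant measures and the spectral theorem.

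Several ingredients have earlier sources. The eigenvalue condition goes back to Host \cite{Host} and Solomyak \cite{Sol97}. Our proof of its necessity is a version of Hopf's argument, applied to the substitution viewed as a hyperbolic map, as in \cite{AP}. Lemmas \ref{lem-round} and \ref{lem-digit} follow \cite{Sol07,LS08}, and the use of power sums in Theorem \ref{th-main} follows \cite{LS12}. Section \ref{sec-ue} streamlines the counting argument of \cite{LMS,LS}. Theorem \ref{th-ue}, which is also covered by Frank and Sadun \cite{FS}, is proved here by Doeblin's contraction argument for Markov chains. Proposition \ref{prop-wiener} is a form of a theorem of Strungaru \cite{Str} (see also \cite{KS}), and the proof we give is close in spirit to the spectral gap arguments of Lev and Olevskii \cite{LO}. Proposition \ref{prop-meyer} is related to Meyer's theory of harmonious sets \cite{Meyer}.

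Section \ref{sec-prelim} fixes notation. Section \ref{sec-ue} treats the general criterion for unique ergodicity and is independent of what follows. Section \ref{sec-sub} constructs the invariant measure of a substitution tiling, Section \ref{sec-eig} describes the eigenvalues, and Section \ref{sec-rig} proves the equivalence.

\section{Preliminaries}\label{sec-prelim}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t\in\R$ to $\Z$. The closed ball of radius $r$ about $0$ is $B_r$, and $F^{+r}$ is the closed $r$-neighbourhood of $F$. Bounded measurable sets $F_n$ form a \emph{van Hove sequence} if $\Vol((\partial F_n)^{+r})/\Vol(F_n)\to0$ for every $r$.

\subsection{Delone $\kappa$-sets}
A set is \emph{Delone} if it is uniformly discrete and relatively dense. A Delone set $Y$ is \emph{Meyer} if $Y-Y$ is uniformly discrete. A \emph{Delone $\kappa$-set} $\Lb=(\Lam_i)_{i\le\kappa}$ consists of disjoint Delone sets, its colours, whose union $\supp(\Lb)$ is Delone. A \emph{cluster} is a finite subset of $\Lb$, with its colours. For a non-empty cluster $\Gbb$, let $L_{\Gbb}(F)$ be the number of its translates which are contained in $\Lb$ and lie in $F$.

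\subsection{Dynamical systems}
We use the local rubber metric $\varrho$. Two coloured sets are $\eps$-close if every point of either set in $B_{1/\eps}$ is within $\eps$ of a point of the same colour in the other set. The closure $X_{\Lb}$ of the orbit $\{\Lb-x:x\in\R^d\}$ is compact, and $\R^d$ acts on it continuously.

\begin{lemma}\label{lem-mean}
Suppose that for every $g\in C(X_{\Lb})$ the means of $x\mapsto g(\Lb-x)$ over $h+F_n$ converge to a constant $I(g)$, uniformly in $h\in\R^d$. Then there is a unique invariant Borel probability measure $\mu$, and $\int g\,d\mu=I(g)$.
\end{lemma}

\begin{proof}
The orbit is dense, so the means of $g(\Gb-x)$ over $F_n$ converge to $I(g)$ uniformly in $\Gb\in X_{\Lb}$. Integrate against any invariant probability measure; one exists by the Markov--Kakutani theorem.
\end{proof}

The measure $\mu$ is then ergodic. A vector $\alpha\in\R^d$ is an \emph{eigenvalue} if some non-zero $f\in L^2(\mu)$ satisfies $f(\Gb-t)=e(\ip{t}{\alpha})f(\Gb)$ a.e., for every $t$. By ergodicity we may take $|f|=1$. The eigenvalues form a group, so they are relatively dense if and only if they span $\R^d$. The system is \emph{weakly mixing} if $0$ is the only eigenvalue.

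\section{Unique ergodicity}\label{sec-ue}

Let $\Lb$ be a Delone $\kappa$-set. Cut $[-2^m,2^m)^d$ into half-open cubes of side $2^{-m}$, where $m$ is so large that no cube of this size contains two points of $\supp(\Lb)$. A \emph{pattern} $\Delta$ of order $m$ is a selection of some of the cubes, with a colour for each. A finite coloured set \emph{fits} $\Delta$ if it consists of one point in each selected cube, of the prescribed colour.

For $\Delta\ne\emptyset$, let $\Gbb_1,\Gbb_2,\dots$ represent the translation classes of those clusters that have a translate fitting $\Delta$. Put
\[
V_j=\{t:\Gbb_j+t\text{ fits }\Delta\},\qquad S_\Delta(F)=\sum_j\Vol(V_j)\,L_{\Gbb_j}(F).
\]

\begin{theorem}\label{th-crit}
Let $\{F_n\}$ be a van Hove sequence. Suppose that for all large $m$ and every non-empty pattern $\Delta$ of order $m$, the ratio $S_\Delta(h+F_n)/\Vol(F_n)$ converges to a constant, uniformly in $h$. Then $(X_{\Lb},\R^d)$ is uniquely ergodic.
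\end{theorem}

This contains \cite[Theorem 3.2]{LS}, which assumes in addition that uniform cluster frequencies exist and that the constant is $\sum_j\Vol(V_j)\freq(\Gbb_j,\Lb)$.

\begin{proof}
Let $g_\Delta(x)=1$ if there is a cluster $\Gbb(x)$ such that $\Gbb(x)-x$ fits $\Delta$, and $g_\Delta(x)=0$ otherwise. Such a cluster is unique. A given cluster in the class of $\Gbb_j$ equals $\Gbb(x)$ for a set of $x$ of volume $\Vol(V_j)$. Hence, for $\Delta\neq\emptyset$,
\[
S_\Delta(F)=\Vol\{x:\ g_\Delta(x)=1\text{ and }\Gbb(x)\text{ lies in }F\}.
\]
The points of $\Gbb(x)$ are within $r=2^m\sqrt d$ of $x$. So for $x\notin(\partial F)^{+r}$, the cluster $\Gbb(x)$ lies in $F$ exactly when $x\in F$. It follows that
\[
\Bigl|S_\Delta(F)-\int_Fg_\Delta(x)\,dx\Bigr|\le\Vol\bigl((\partial F)^{+r}\bigr).
\]
Thus the means of $g_\Delta$ over $h+F_n$ converge to a constant uniformly in $h$. The same is true of $g_\emptyset\equiv1$.

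Let $\chi_\Delta(x)$ indicate that the whole of $(\Lb-x)\cap[-2^m,2^m)^d$ fits $\Delta$. The relations $g_\Delta=\sum_{\Delta'\supset\Delta}\chi_{\Delta'}$ are triangular, so each $\chi_\Delta$ is a linear combination of the functions $g_{\Delta'}$. For fixed $m$ we have $\sum_\Delta\chi_\Delta=1$, and $\chi_\Delta(x)=\chi_\Delta(y)=1$ implies $\varrho(\Lb-x,\Lb-y)=O(2^{-m})$. Therefore, for continuous $g$, the function $g(\Lb-x)$ is a uniform limit of linear combinations of the $g_\Delta$. Lemma \ref{lem-mean} applies.
\end{proof}

\section{Substitution tilings}\label{sec-sub}

\subsection{Definitions}
Fix prototiles $T_i=(A_i,i)$, $i\le\kappa$, where each $A_i\subset\R^d$ is a non-empty compact set equal to the closure of its interior. A \emph{tile} of type $i$ is a translate of $T_i$; we use the same letter for a tile and its support. A \emph{tiling} is a cover of $\R^d$ by tiles with disjoint interiors, and a \emph{patch} is a finite set of tiles with disjoint interiors. A tiling is \emph{repetitive} if the translates of each of its patches occur in it relatively densely.

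Let $Q$ be a linear map whose eigenvalues have modulus greater than $1$. A \emph{tile-substitution} with expansion $Q$ is a rule
\[
\om(T_j+x)=\{T_i+Qx+u:\ i\le\kappa,\ u\in\Dk_{ij}\},
\]
with finite sets $\Dk_{ij}$, such that the right-hand side is a patch with union $Q(A_j+x)$. It acts on patches and tilings tile by tile. It is \emph{primitive} if for some $\ell$ every $\om^\ell(T_j)$ contains tiles of all types.

From now on $\om$ is primitive and $\Tk=\bigcup_i(T_i+\Lam_i)$ is a tiling with $\om(\Tk)=\Tk$. We identify a tiling with the coloured set of its tile positions, and we let $X$ be the orbit closure of $\Tk$. Its elements are tilings by the same prototiles. The representable substitution Delone $\kappa$-sets of \cite{LS} are by definition of the form $(\Lam_i)_{i\le\kappa}$, so everything below applies to them.

The map $\om$ is continuous and $\om(\Sk-x)=\om(\Sk)-Qx$, so $\om(X)\subset X$. If $\Sk,\Sk'\in X$ share a tile containing $B_\delta$, then $\om^n\Sk$ and $\om^n\Sk'$ share a patch covering $Q^nB_\delta$. In this case
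\begin{equation}\label{contract}
\varrho(\om^n\Sk,\om^n\Sk')\to0,\quad\text{at a rate depending only on }\delta.
\end{equation}

A patch is \emph{legal} if a translate of it is contained in some $\om^n(T_i)$. By primitivity, a legal patch occurs relatively densely in $\Tk$. The converse also holds, since the \emph{supertiles} $Q^nT$, $T\in\Tk$, contain arbitrarily large balls as $n\to\infty$. Let
\[
\Xi=\bigcup_i(\Lam_i-\Lam_i),\qquad \Xil=\{z:\ \{T,T+z\}\text{ is a legal patch for some }T\in\Tk\}.
\]
Then $\Xil\subset\Xi$, with equality if $\Tk$ is repetitive, and $Q\Xi\subset\Xi$. Tiles of type $1$ are relatively dense and supertiles contain large balls, so $\Xil$ spans $\R^d$.

\subsection{The invariant measure}
We include a proof of the following known fact \cite{Prag}.

\begin{lemma}\label{lem-bdry}
$\Vol(\partial A_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $\beta$ be the largest of the ratios $\Vol(\partial A_i)/\Vol(\Int A_i)$, attained at $i=j$. For large $n$ some tile of $\om^n(T_j)$ lies in the interior of $A=Q^nA_j$. The boundaries of the other tiles cover $\partial A$, and their interiors have total volume $v<\Vol(\Int A)$. So $\beta\Vol(\Int A)=\Vol(\partial A)\le\beta v$, whence $\beta=0$.
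\end{proof}

\begin{theorem}\label{th-ue}
The system $(X,\R^d)$ is uniquely ergodic.
\end{theorem}

\begin{proof}
Fix a real $g\in C(X)$. For $T\in\Tk$ let
\[
a_n(T)=\frac1{\Vol(T)}\int_Tg(\om^n(\Tk-y))\,dy,
\]
which is the mean of $g(\Tk-x)$ over $Q^nT$. Let $I_n$ be the smallest closed interval containing all the numbers $a_n(T)$. By Lemma \ref{lem-bdry}, $a_{n+\ell}(T)$ is the volume-weighted average of $a_n(T')$ over $T'\in\om^\ell(T)$. In particular $I_{n+1}\subset I_n$.

If $T,T+z\in\Tk$ and $y+B_\delta\subset T$, then $\Tk-y$ and $\Tk-y-z$ share the tile $T-y\supset B_\delta$. The remaining points $y\in T$ have small total volume when $\delta$ is small, by Lemma \ref{lem-bdry}. So \eqref{contract} gives
\[
\eps_n:=\sup\{|a_n(T)-a_n(T')|:\ T,T'\in\Tk\text{ of the same type}\}\to0.
\]
Choose $\ell$ and $c\in(0,1)$ such that every $\om^\ell(T)$ contains a tile of type $1$ with weight at least $c$. Then $|I_{n+\ell}|\le c\eps_n+(1-c)|I_n|$, so the intervals shrink to a point $I(g)$.

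For fixed $n$, a large cube is a union of supertiles of order $n$, apart from a boundary layer of bounded width. Hence the means of $g(\Tk-x)$ over large cubes approach $I_n$, uniformly in the position of the cube. Since $n$ is arbitrary, they converge uniformly to $I(g)$, and Lemma \ref{lem-mean} applies.
\end{proof}

Let $\mu$ be the invariant probability measure. For a patch $P$ and a closed ball $B$ of positive radius, define the closed set
\[
X(P,B)=\{\Sk\in X:\ P-y\subset\Sk\text{ for some }y\in B\}.
\]

\begin{cor}\label{cor-mu}
The map $\om$ preserves $\mu$, and $\mu(X(P,B))>0$ for every legal $P$.
\end{cor}

\begin{proof}
The image of $\mu$ under $\om$ is translation-invariant, so it equals $\mu$. The set of $x$ with $\Tk-x\in X(P,B)$ contains a relatively dense family of translates of $B$, so it has lower density $c>0$. Hence $\int g\,d\mu=I(g)\ge c$ for every continuous $g\ge1_{X(P,B)}$. Take the infimum over $g$.
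\end{proof}

\section{Eigenvalues}\label{sec-eig}

Let $\Kk=\{u:\Tk-u=\Tk\}$ be the group of periods; note that $Q\Kk\subset\Kk$. The substitution is \emph{recognizable modulo periods} if, for $\Sk,\Sk'\in X$, the equality $\om\Sk=\om\Sk'$ implies $\Sk'=\Sk-Q^{-1}u$ for some $u\in\Kk$. Define
\[
\Ek=\{\alpha\in\R^d:\ \|\ip{Q^nz}{\alpha}\|\to0\text{ for all }z\in\Xil\}.
\]

\begin{theorem}\label{th-eig}
{\rm(i)} If $\alpha$ is an eigenvalue of $(X,\R^d,\mu)$, then $\alpha\in\Ek$ and $\ip{u}{\alpha}\in\Z$ for all $u\in\Kk$.

{\rm(ii)} Suppose that $\Tk$ is repetitive, $\om$ is recognizable modulo periods, and the eigenvalues of $Q$ are algebraic. Then every $\alpha$ with these two properties is an eigenvalue with a continuous eigenfunction.
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Let $\{T,T+z\}$ be legal, let $B$ be a closed ball in the interior of $T$, and put $C=X(\{T,T+z\},B)$. For $g\in L^1(\mu)$ consider the seminorms
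\[
N_n(g)=\int_C\bigl|g(\om^n\Sk-Q^nz)-g(\om^n\Sk)\bigr|\,d\mu(\Sk).
\]
If $\Sk\in C$, then $\Sk$ and $\Sk-z$ share a tile with the origin in its interior. By \eqref{contract}, $N_n(g)\to0$ for continuous $g$. Since $\om$ and translations preserve $\mu$, we have $N_n(g)\le2\int|g|\,d\mu$. By density, $N_n(g)\to0$ for all $g\in L^1(\mu)$. For an eigenfunction $f$ with $|f|=1$,
\[
N_n(f)=\mu(C)\,\bigl|e(\ip{Q^nz}{\alpha})-1\bigr|,
\]
and $\mu(C)>0$. Thus $\alpha\in\Ek$. Finally, a period $u$ fixes every point of $X$, so $e(\ip{u}{\alpha})=1$.
\end{proof}

Part (ii) is not needed in Section \ref{sec-rig}, but the next two lemmas are.

\begin{lemma}\label{lem-round}
Let $p\in\Z[t]$ be non-zero, with $p(Q)=0$. Suppose that $\ip{Q^nz}{\alpha}=k_n+\eps_n$, where $k_n\in\Z$ and $\eps_n\to0$. Then for large $n$ both $k_n$ and $\eps_n$ satisfy the linear recurrence with characteristic polynomial $p$, and $\eps_n\to0$ exponentially.
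\end{lemma}

\begin{proof}
Write $p=\sum_rp_rt^r$. The integers $\sum_rp_rk_{n+r}=-\sum_rp_r\eps_{n+r}$ tend to zero, so they vanish for large $n$. The tails of $(\eps_n)$ therefore span a finite-dimensional shift-invariant space of null sequences. The powers of the shift tend to zero on this space, so its spectral radius there is less than $1$.
\end{proof}

\begin{lemma}\label{lem-digit}
There is a finite set $W\subset\Xi$ such that every $z\in\Xi$ is a finite sum $\sum_{k\ge0}Q^k(w_k-w_k')$ with $w_k,w_k'\in W$. Consequently, if $\Tk$ is repetitive and the eigenvalues of $Q$ are algebraic, then
\begin{equation}\label{unif}
\sup_{z\in\Xi}\|\ip{Q^nz}{\alpha}\|\to0\quad\text{for every }\alpha\in\Ek.
\end{equation}
\end{lemma}

\begin{proof}
Fix $b_i\in\Lam_i$. For $T=T_i+x\in\Tk$ put $\xi(T)=x-b_i\in\Xi$. The tile $T$ has a parent $T'\in\Tk$, say of type $j$, with $T\in\om(T')$. Then
\[
\xi(T)=Q\xi(T')+w,\quad\text{where }w=Qb_j+u-b_i\text{ for some }u\in\Dk_{ij}.
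\]
There are finitely many such $w$, and they lie in $\Xi$ because $Qb_j+u\in\Lam_i$. The $N$-th ancestor of $T$ contains $Q^{-N}T$, so it meets $B_1$ when $N$ is large. Let $W$ consist of $0$, the vectors $w$, and the values of $\xi$ on the finitely many tiles meeting $B_1$. By iteration, every $\xi(T)$ is a finite sum $\sum_kQ^kw_k$ with $w_k\in W$. Every $z\in\Xi$ is a difference of two such sums.

The supremum in \eqref{unif} is thus at most $2\sum_{w\in W}\sum_{k\ge n}\|\ip{Q^kw}{\alpha}\|$. Since $W\subset\Xi=\Xil$, Lemma \ref{lem-round} shows that this is the tail of a convergent series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-eig}{\rm(ii)}]
The formula $f(\Tk-x)=e(\ip{x}{\alpha})$ defines a function on the orbit, by the condition on periods. It suffices to show that $f$ is uniformly continuous, for then it extends to a continuous eigenfunction. If it is not, there are $x_k,y_k$ and $\delta>0$ with
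\[
\varrho(\Tk-x_k,\Tk-y_k)\to0,\qquad\|\ip{x_k-y_k}{\alpha}\|\ge\delta.
\]
Fix $n$ for which the supremum in \eqref{unif} is less than $\delta$. Along a subsequence, $\Tk-Q^{-n}x_k\to\Sk$ and $\Tk-Q^{-n}y_k\to\Sk'$, and then $\om^n\Sk=\om^n\Sk'$. Applying recognizability $n$ times, and using $Q\Kk\subset\Kk$, we get $\Sk'=\Sk-Q^{-n}u$ with $u\in\Kk$. After replacing $x_k$ by $x_k+u$, we may assume that $\Sk=\Sk'$.

Approximating one tile of $\Sk$ along both sequences gives $z_k\in\Xi$ with $Q^{-n}(x_k-y_k)-z_k\to0$. Hence $\limsup_k\|\ip{x_k-y_k}{\alpha}\|<\delta$, a contradiction.
\end{proof}

A non-empty set $\Theta$ of algebraic integers is a \emph{Pisot family} if it contains every conjugate of modulus at least $1$ of each of its members.

\begin{cor}
If the eigenvalues of $Q$ are algebraic integers and no subset of them is a Pisot family, then $(X,\R^d,\mu)$ is weakly mixing.
\end{cor}

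\begin{proof}
Let $\alpha\ne0$ be an eigenvalue, and choose $z\in\Xil$ with $\ip{z}{\alpha}\ne0$. Then $\ip{Q^nz}{\alpha}=\sum_{\theta\in\Theta}q_\theta(n)\theta^n$, with non-zero polynomials $q_\theta$ and a non-empty set $\Theta$ of eigenvalues of $Q$. By Theorem \ref{th-eig}(i) and Lemma \ref{lem-round}, for large $n$ the nearest integer $k_n$ differs from this sum only by terms of the same form with $|\theta|<1$. The minimal recurrence of an integer sequence has rational coefficients, so its roots are closed under conjugation. Hence $\Theta$ is a Pisot family.
\end{proof}

\section{The Meyer property and rigidity}\label{sec-rig}

Put $Y=\bigcup_i\Lam_i$. We first close the cycle of implications described in the introduction.

\begin{prop}\label{prop-meyer}
Let $\Tk$ be repetitive and let the eigenvalues of $Q$ be algebraic. If $\Ek$ spans $\R^d$, then $Y$ is a Meyer set.
\end{prop}

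\begin{proof}
Take a basis $\alpha_1,\dots,\alpha_d\in\Ek$ and the norm $|v|_*=\max_j|\ip{v}{\alpha_j}|$. Let $M$ be the corresponding operator norm of $Q$, and put $\eps=1/(M+2)$. Write $\Xi_r$ for the set of sums of $r$ elements of $\Xi=-\Xi$. By \eqref{unif} there is $n_0$ such that
\[
\|\ip{Q^nv}{\alpha_j}\|\le\eps\quad\text{for all }v\in\Xi_8,\ n\ge n_0,\ j\le d.
\]
Suppose that $v\in\Xi_8$ and $|Q^nv|_*\le\eps$ for some $n\ge n_0$. Then $|Q^{n+1}v|_*\le M\eps<1-\eps$. So the integer within $\eps$ of $\ip{Q^{n+1}v}{\alpha_j}$ is $0$ for each $j$, and $|Q^{n+1}v|_*\le\eps$. By induction the forward orbit of $v$ is bounded, which forces $v=0$.

Thus $0$ is isolated in $\Xi_8=\Xi_4-\Xi_4$, that is, $\Xi_4$ is uniformly discrete. Since $Y$ is covered by finitely many translates of $\Xi$, the set $(Y-Y)-(Y-Y)$ is covered by finitely many translates of $\Xi_4$. So $0$ is isolated in it, and $Y-Y$ is uniformly discrete. Clearly $Y$ is relatively dense.
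\end{proof}

\begin{prop}\label{prop-wiener}
If $Y$ is a Meyer set, then the eigenvalues of $(X,\R^d,\mu)$ span $\R^d$.
\end{prop}

\begin{proof}
Let distinct points of $D=\Lam_1-\Lam_1$ be at least $\eta>0$ apart. As $D$ is closed, it contains the translation vector between any two tiles of type $1$ in any $\Sk\in X$. Put $C=X(\{T_1\},B_{\eta/10})$ and
\[
\phi(t)=\mu\{\Sk\in C:\ \Sk-t\in C\}.
\]
Then $\phi$ vanishes outside $D^{+\eta/5}$. Let $|v|=\eta/2$. If both $t$ and $t+v$ were in $D^{+\eta/5}$, two points of $D$ would be at a distance between $\eta/10$ and $9\eta/10$. Hence $\phi(t+v)\overline{\phi(t)}=0$ for all $t$.

By the spectral theorem, $\phi(t)=\int e(\ip{t}{\xi})\,d\sigma(\xi)$, where $\sigma$ is a finite positive measure whose atoms are eigenvalues, and $\sigma(\{0\})=\mu(C)^2>0$. Average $\phi(t+v)\overline{\phi(t)}$ over $t\in[-R,R]^d$ and let $R\to\infty$. As in Wiener's lemma, the average of $e(\ip{t}{\xi-\xi'})$ tends boundedly to the indicator of $\xi=\xi'$, so
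\[
0=\sum_\alpha\sigma(\{\alpha\})^2\,e(\ip{v}{\alpha}).
\]
If $v$ were orthogonal to all the eigenvalues, this sum would be positive. The direction of $v$ is arbitrary, so the eigenvalues span $\R^d$.
\end{proof}

For the rest of the paper we assume:
\begin{itemize}
\item[(H)] $\Tk$ is repetitive, $Q$ is diagonalizable over $\C$, and the eigenvalues of $Q$ are algebraic conjugates of the same multiplicity $J$.
\end{itemize}
Let $\Theta$ be the set of eigenvalues of $Q$ and $m=\#\Theta$, so that $d=mJ$. The minimal polynomial of $Q$ over $\R$ is $\prod_{\theta\in\Theta}(t-\theta)$.

\begin{defi}
The tiling $\Tk$ is \emph{rigid} if $\Xi\subset\Z[Q]v_1+\dots+\Z[Q]v_J$ for some $v_1,\dots,v_J\in\R^d$.
\end{defi}

In this case the $d$ vectors $Q^kv_j$, with $0\le k<m$ and $j\le J$, form a basis of $\R^d$, because $\Xi$ spans. In \cite[Definition 6.1]{LS} one requires $v_j=\rho a_j$, where $\rho$ is an isomorphism commuting with $Q$, and the $a_j$ are standard vectors for which the $Q^ka_j$ form a basis. This is no restriction: define $\rho$ by $\rho Q^ka_j=Q^kv_j$.

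Fix $\lam\in\Theta$ and put $K=\Q(\lam)$. Let $p\in\Z[t]$ be irreducible with $p(\lam)=0$; then $p(Q)=0$. For a root $\theta$ of $p$, let $\tau_\theta:K\to\C$ be the embedding with $\tau_\theta(\lam)=\theta$. Let $\pi_\theta$ be the spectral projection of $\C^d$ onto the $\theta$-eigenspace of $Q$, with $\pi_\theta=0$ if $\theta\notin\Theta$. We extend $\ip{\cdot}{\cdot}$ bilinearly to $\C^d$, and write $V$ for the $\Q$-linear span of $\Xi$.

\begin{lemma}\label{lem-trace}
{\rm(i)} For $z\in V$ and $\alpha\in\Ek$, the number $c=\ip{\pi_\lam z}{\alpha}$ belongs to $K$, and $\ip{\pi_\theta z}{\alpha}=\tau_\theta(c)$ for every root $\theta$ of $p$ with $|\theta|\ge1$.

{\rm(ii)} If $\Ek\ne\{0\}$, then $\Theta$ is a Pisot family.
\end{lemma}

\begin{proof}
(i) By $\Q$-linearity we may take $z\in\Xi$. Let $k_n,\eps_n$ be as in Lemma \ref{lem-round}. The trace form of $K$ is non-degenerate, so the sequences $\Tr(c\lam^n)$, $c\in K$, form a $\Q$-vector space of dimension $\deg p$. They are therefore all the rational solutions of the recurrence with characteristic polynomial $p$. Hence there is $c\in K$ such that, for large $n$,
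\[
k_n=\Tr(c\lam^n),\qquad\eps_n=\sum_{p(\theta)=0}\bigl(\ip{\pi_\theta z}{\alpha}-\tau_\theta(c)\bigr)\theta^n.
\]
Since $\eps_n\to0$, the coefficients with $|\theta|\ge1$ vanish. The case $\theta=\lam$ identifies $c$.

(ii) Choose $\alpha\in\Ek$ and $z\in\Xi$ with $\ip{z}{\alpha}\ne0$. By (i), $\ip{z}{\alpha}=\sum_{\theta\in\Theta}\tau_\theta(c)$, so $c\ne0$. By (i) again, $\pi_\theta\ne0$ for every root with $|\theta|\ge1$, so all these roots lie in $\Theta$.

It remains to see that $\lam$ is an algebraic integer. For large $n$, the element $c\lam^n$ belongs to
\[
\{x\in K:\ \Tr(x\lam^r)\in\Z\text{ for }0\le r<\deg p\},
\]
which is a finitely generated group. So $\Z[\lam]$ is a finitely generated group, as required.
\end{proof}

\begin{theorem}\label{th-main}
Let $\Tk$ be a fixed point of a primitive tile-substitution, and assume {\rm(H)}. The following are equivalent:
\begin{itemize}
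\item[(i)] the eigenvalues of $(X,\R^d,\mu)$ are relatively dense;
\item[(ii)] $Y$ is a Meyer set;
\item[(iii)] $\Tk$ is rigid and $\Theta$ is a Pisot family.
\end{itemize}
If $\Tk$ is rigid, these are also equivalent to each of the following:
\begin{itemize}
\item[(iv)] $(X,\R^d,\mu)$ is not weakly mixing;
\item[(v)] $\Theta$ is a Pisot family.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th-eig}(i) and Propositions \ref{prop-meyer} and \ref{prop-wiener}, each of (i) and (ii) holds if and only if $\Ek$ spans $\R^d$. We show that the same is true of (iii).

Suppose that $\Ek$ spans. Then $\Theta$ is a Pisot family by Lemma \ref{lem-trace}(ii). Choose $\alpha_1,\dots,\alpha_J\in\Ek$ such that the functionals $\ip{\cdot}{\alpha_j}$ are coordinates on the $J$-dimensional space $\pi_\lam\C^d$. By Lemma \ref{lem-trace}(i),
\[
\Phi(z)=\bigl(\ip{\pi_\lam z}{\alpha_j}\bigr)_{j\le J}
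\]
maps $V$ into $K^J$. The space $V$ is a vector space over the field $\Q[Q]\cong K$, and $\Phi$ is $K$-linear, since $\Phi(Qz)=\lam\Phi(z)$. If $\Phi(z)=0$, then $\pi_\lam z=0$. Lemma \ref{lem-trace}(i) then gives $\ip{z}{\alpha}=0$ for all $\alpha\in\Ek$, so $z=0$. Thus $\Phi$ is injective, and $V=\sum_{j\le J}\Q[Q]v_j$ for some $v_1,\dots,v_J$. After dividing the $v_j$ by a common integer, we may assume that $\sum_j\Z[Q]v_j$ contains the finite set $W$ of Lemma \ref{lem-digit}. It then contains $\Xi$, so $\Tk$ is rigid.

Conversely, assume (iii). The power sums $s_n=\sum_{\theta\in\Theta}\theta^n$ are real. They differ from the integers $\Tr(\lam^n)$ by powers of conjugates of modulus less than $1$, so $\|s_n\|\to0$. As the vectors $Q^kv_i$, $0\le k<m$, form a basis, we can define $\beta_1,\dots,\beta_J\in\R^d$ by
\[
\ip{Q^nv_i}{\beta_j}=\delta_{ij}\,s_n\qquad(0\le n<m).
\]
Both sides satisfy the recurrence given by the minimal polynomial of $Q$, so the identity holds for all $n\ge0$. By rigidity, $(Q^{\mathsf T})^n\beta_j\in\Ek$ for all $n\ge0$ and all $j$. Let $x$ be orthogonal to $\Ek$, and write $x=\sum_jq_j(Q)v_j$ with real polynomials $q_j$ of degree less than $m$. Then
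\[
0=\ip{Q^nx}{\beta_j}=\sum_{\theta\in\Theta}q_j(\theta)\,\theta^n\quad\text{for all }n\ge0.
\]
So each $q_j$ vanishes at the $m$ points of $\Theta$, and $x=0$. Thus $\Ek$ spans $\R^d$.

Finally, (i) implies (iv), and (iv) implies (v) by Theorem \ref{th-eig}(i) and Lemma \ref{lem-trace}(ii). For a rigid tiling, (v) is the same as (iii).
\end{proof}

\end{document}
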